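\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\title{Non-affine geodesically equivalent metrics with the same stress-energy tensor come from scalar-flat cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all pairs of geodesically equivalent metrics that solve the Einstein equation with the same stress-energy tensor, in every dimension $n\ge3$, in every signature and for arbitrary cosmological constants. Unless the metrics are affinely equivalent, this tensor is trace-free. Without cosmological constants this means that both scalar curvatures vanish, which settles a question of Kiosak and Matveev. We give a normal form near generic points, and a description in terms of scalar-flat cones near all points.
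\end{abstract}

\section{Definitions and results}

Throughout, $g$ and $\bar g$ are smooth pseudo-Riemannian metrics, of any signatures, on a connected manifold $M$ of dimension $n\ge3$. They are \emph{geodesically equivalent} if their unparameterized geodesics coincide, and \emph{affinely equivalent} if their Levi-Civita connections do. We fix constants $\Lambda,\bar\Lambda$ and look for all geodesically equivalent metrics with the same stress-energy tensor:
\begin{equation}\label{stress}
T:=\Ric-\tfrac R2\,g+\Lambda g=\overline{\Ric}-\tfrac{\bar R}2\,\bar g+\bar\Lambda\bar g .
\end{equation}
Here $R,\bar R$ are the scalar curvatures. We put $\kappa=\frac{2\Lambda}{(n-1)(n-2)}$ and $\bar\kappa=\frac{2\bar\Lambda}{(n-1)(n-2)}$.

Affinely equivalent metrics have the same Ricci tensor. They therefore satisfy \eqref{stress} exactly in the following two trivial cases:
\begin{enumerate}
\item $\bar g=cg$ for a constant $c$ with $\Lambda=c\bar\Lambda$;
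\item $R=2\Lambda$ and $\bar R=2\bar\Lambda$.
\end{enumerate}
We call all other solutions \emph{non-affine}.

Kiosak and Matveev \cite{KM} studied the case $\Lambda=\bar\Lambda=0$. Their main theorem says that non-affine solutions are flat for $n=3,4$. For $n\ge5$ they found a nonflat example, proved that the scalar curvatures of non-affine solutions are constant, and left open whether they must be zero. Our first theorem answers this.

\begin{Th}\label{T1}
For every non-affine solution of \eqref{stress}, the tensor $T$ is trace-free with respect to both metrics, that is,
\[R=n(n-1)\kappa,\qquad \bar R=n(n-1)\bar\kappa .\]
In particular, if $\Lambda=\bar\Lambda=0$, then $R=\bar R=0$, and the $(1,3)$ curvature tensors of $g$ and $\bar g$ coincide.
\end{Th}

To list the solutions we need some notation. We write $X^\flat=g(X,\cdot)$, identify symmetric forms with self-adjoint endomorphisms, and let scalars stand for multiples of the identity. By Sinjukov's theorem (see \cite[\S1.2]{BM2}), the metrics geodesically equivalent to $g$ are exactly
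\begin{equation}\label{barg}
\bar g=|\det A|^{-1}g(A^{-1}\cdot,\cdot),
\end{equation}
where $A$ is an invertible self-adjoint solution of
\begin{equation}\label{basic}
\nabla_XA=X\otimes\lambda^\flat+\lambda\otimes X^\flat,\qquad \lambda=\tfrac12\grad\tr A .
\end{equation}
We call such $(g,A)$ a \emph{pair}, in any dimension. It is non-affine if and only if $\lambda\not\equiv0$.

A \emph{cone} is a pseudo-Riemannian manifold with a vector field $\xi$ such that $\nabla\xi=\Id$. Parallel tensors on cones give pairs in the following way. We call these pairs \emph{$\kappa$-conical}, and attach to each of them a polynomial $P$ with constant coefficients.
\begin{itemize}
\item For $\kappa\ne0$ the cone is $(\R_{>0}\times M,\ \kappa^{-1}dr^2+r^2g)$. It carries a parallel self-adjoint endomorphism $B$, and $AX$ is the component of $BX$ tangent to $M=\{r=1\}$. We put $P(t)=\kappa\det(B-t)$.
\item For $\kappa=0$ the cone is $(M,g)$ itself, and
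\begin{equation}\label{conical}
A=B+b\otimes\xi^\flat+\xi\otimes b^\flat+\mu\,\xi\otimes\xi^\flat,\qquad
P(t)=\det\begin{pmatrix}B-t&b\\ b^\flat&\mu\end{pmatrix},
\end{equation}
where $B$ is parallel and self-adjoint, $b$ is a parallel vector field and $\mu\in\R$.
\end{itemize}
If the cone is flat, the data are constant matrices, and we get Beltrami's geodesically equivalent metrics of constant curvature. These are the building blocks of the normal form.

\begin{Th}\label{T2}
Let $(g_0,A_0)$ be a non-affine $\kappa$-conical pair on $M_0$ with flat cone and polynomial $P_0$. Let $(N,h)$ be a pseudo-Riemannian manifold, possibly a point, with an invertible parallel self-adjoint endomorphism $L$ that shares no eigenvalue with $A_0$. On $M^n=M_0\times N$ put
\begin{equation}\label{nf}
g=g_0+h(\chi_0(L)\cdot,\cdot),\qquad A=A_0\oplus L,\qquad\text{where }\ \chi_0(t)=\det(A_0-t).
\end{equation}
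Then $(g,A)$ is a pair, and it satisfies \eqref{stress} if and only if
\begin{equation}\label{cond}
P_0(L)=0,\qquad \tr\bigl(L^j(\Ric_h-\Theta(L))\bigr)=0\ \ (j\ge0),\qquad \bar\kappa=\sign(\det A)\,P_0(0)\det L .
\end{equation}
Here $\Theta(t)=P_0'(t)+P_0(t)\tr\bigl((L-t)^{-1}\bigr)$, which is a polynomial by the first condition.

Conversely, every non-affine solution of \eqref{stress} has this form near each point of an open dense set. If $P_0\equiv0$, one can moreover take $M_0\subset\R^{2k}(u,v)$, with $\chi_0(t)=(t^k+u_1t^{k-1}+\dots+u_k)^2$ and
\begin{equation}\label{wave}
g_0=2\sum_{i=1}^k du_i\,dv_i,\qquad g_0(A_0\cdot,\cdot)=2\sum_{i=1}^{k-1}du_{i+1}\,dv_i-2\,du_1\sum_{i=1}^kd(u_iv_i).
\end{equation}
\end{Th}

The triples $(N,h,L)$ are the data of affine equivalence; see \cite{Bou} for their local description. The conditions \eqref{cond} impose a single differential equation on $h$, namely that its scalar curvature $R_h$ is a given constant. The rest can be checked at one point, because the Bianchi identities give $\grad\tr(L^j\Ric_h)=L^j\grad R_h$. For example, if $L$ is diagonalizable over $\R$, then $h$ is locally a product over the roots $c$ of $P_0$. The factor of $c$ is an arbitrary metric, of any dimension $d$, with scalar curvature $-d(d-1)P_0'(c)$. The example of \cite[\S3.1]{KM} is the case $k=1$, $L=c\,\Id$ of \eqref{wave}.

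Formula \eqref{nf} degenerates where an eigenvalue of $A_0$ meets one of $L$. The next theorem covers these points too. If the characteristic polynomial of $A$ is a product of pointwise coprime real factors $\chi_1,\chi_2$, then $\ker\chi_1(A)$ is integrable, and the restrictions of $g$ and $A$ to a leaf form a pair \cite{BM1}. We call it a \emph{spectral leaf}; we allow $\chi_2=1$.

\begin{Th}\label{T3}
A non-affine pair satisfies \eqref{stress} if and only if at least one of the following holds.
\begin{enumerate}
\item[(a)] It is $\kappa$-conical on all of $M$, the cone is scalar-flat, and $\bar\kappa=\sign(\det A)P(0)$.
\item[(b)] $\Lambda=\bar\Lambda=0$, and near every point the pair is isomorphic to a spectral leaf of a $0$-conical pair with scalar-flat cone and $P\equiv0$.
\end{enumerate}
\end{Th}

Case (b) cannot be omitted, see \S\ref{examples}. In low dimensions we recover the theorem of \cite{KM}, and find that its four-dimensional part fails for every other choice of cosmological constants.

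\begin{Cor}\label{C1}
If $n=3$, or if $n=4$ and $\Lambda=\bar\Lambda=0$, then non-affine solutions of \eqref{stress} have constant curvature. For $n=4$ and arbitrary $\Lambda,\bar\Lambda$, near each point of an open dense set a non-affine solution has constant curvature or has the form
\begin{equation}\label{four}
g=-\frac{dx^2}{4P_0(x)}+h((x-L)\cdot,\cdot),\qquad A=x\oplus L .
\end{equation}
Here $P_0(t)=\kappa t^2+p_1t+p_0\not\equiv0$ has a real root $c\ne0$, $\bar\kappa=\sign(x)|c|^3p_0$, and $h$ is a $3$-dimensional metric such that either
\begin{enumerate}
\item $L=c$ and $R_h=-6P_0'(c)$, or
\item $P_0=\kappa(t-c)^2$, $R_h=0$, and $L=c\pm V\otimes h(V,\cdot)$ with $V$ parallel and light-like for $h$.
\end{enumerate}
All these pairs satisfy \eqref{stress}. For every $(\Lambda,\bar\Lambda)\neq(0,0)$ some of them have $g$ Lorentzian and $T\ne0$.
\end{Cor}

\begin{Cor}\label{C2}
Let $\Lambda=\bar\Lambda=0$. Near a given point, a Riemannian metric $g$ belongs to a non-affine solution of \eqref{stress} if and only if it is the product of an interval and a scalar-flat cone.
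\end{Cor}

The completeness results \cite[Corollaries 1, 2]{KM} make assumptions on both metrics. One metric is enough.

\begin{Cor}\label{C3}
Let $g,\bar g$ be geodesically equivalent and satisfy \eqref{stress} with $\Lambda=\bar\Lambda=0$. Suppose that at one point the initial vectors of the $g$-geodesics defined on all of $\R$ span the tangent space. Then the metrics are affinely equivalent.
\end{Cor}

This applies if $g$ is complete, or is indefinite and light-like, time-like or space-like complete.

The subject goes back to Petrov's theorem on four-dimensional vacuum metrics, see \cite{KM}; a related invariance condition was studied in \cite{CKM}. From \cite{KM} we take the reduction of \eqref{stress} to equation \eqref{Q} below and the commutation relation in Lemma \ref{L1}. For $\Lambda=\bar\Lambda=0$, Lemma \ref{L2} is contained in that paper. The relation between \eqref{Q} and nullity of the curvature is studied in \cite{GM}, and the relation with cones in \cite{MM,Mou,FM}. For Riemannian metrics, warped decompositions like \eqref{nf} are classical in the theory of Solodovnikov's spaces $V(K)$ \cite{Sol}. Curvature tensors built from a polynomial annihilating $L$, as in the proof of Lemma \ref{L4}, appear in \cite{BT}.

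\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\subsection{Plan of the proof}

In \S\ref{standard} we collect known facts. In \S\ref{constant} we show that \eqref{stress} leads to a closed linear system. The key step is in \S\ref{trace}: the polynomial $\det(A-t)\tr((A-t)^{-1}T)$ has constant coefficients and a nonconstant root, so it is zero. This gives Theorem \ref{T1}. In \S\ref{normal} we obtain the normal form by separating the constant eigenvalues of $A$ from the others. The case $P\equiv0$ is treated in \S\ref{null}. In \S\ref{cones} we construct the cones of Theorem \ref{T3}; when $P\equiv0$ this is done by adding dimensions.

\subsection{Standard formulas and known results}\label{standard}

We write $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $X\wedge Y=X\otimes Y^\flat-Y\otimes X^\flat$. For a pair $(g,A)$ and a real rational function $\psi$ without zeros or poles on the spectrum of $A$, put $g_\psi=g(\psi(A)\cdot,\cdot)$.

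A point is \emph{regular} if the Jordan type of $A$ is constant near it and each eigenvalue either is constant near it or has nonzero differential at it. Regular points form an open dense set. We use three local results of Bolsinov and Matveev.
\begin{enumerate}
\item[(F1)] \emph{Splitting and gluing} \cite[Theorems 1--4]{BM1}. Let $(h_i,A_i)$ be pairs on $M_i$, $i=1,2$, with disjoint spectra, and let $\chi_i(t)=\det(A_i-t)$. Then $g=h_1(\chi_2(A_1)\cdot,\cdot)+h_2(\chi_1(A_2)\cdot,\cdot)$ and $A=A_1\oplus A_2$ form a pair on $M_1\times M_2$. Conversely, for any pair, each factorization of the characteristic polynomial into coprime real factors comes locally from such a decomposition.
\item[(F2)] If $(g,A)$ is a pair, so is $(g_\psi,A)$ \cite[Theorem 5]{BM1}.
\item[(F3)] Near a regular point each nonconstant eigenvalue, real or complex, has geometric multiplicity one \cite[Theorems 1.3, 1.4]{BM2}.
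\end{enumerate}
Near a regular point, let $D_0$ be the real distribution corresponding to the generalized eigenspaces of the nonconstant eigenvalues. By (F1), $\lambda\in D_0$.

Put $Q=\nabla\lambda$, and for real $t$ outside the spectrum of $A$ put
\[C=(A-t)^{-1},\qquad f(t)=|\det(A-t)|^{1/2},\qquad w(t)=C\lambda,\qquad \nu(t)=g(w(t),\lambda).\]
Differentiating and using \eqref{basic}, we get successively
\begin{equation}\label{res}
\begin{gathered}
\nabla_XC=-CX\otimes w^\flat-w\otimes(CX)^\flat,\qquad \grad f=fw,\\
\nabla(fw)=fC(Q-\nu),\qquad \grad\nu=2(Q-\nu)w .
\end{gathered}
\end{equation}
Since Hessians are self-adjoint, $Q$ commutes with $A$.

The curvature tensors of $\bar g$ and $g$ differ by an expression linear in $\nabla df(0)$. For the Ricci tensors the classical formula is (see \cite[\S2.2]{KM}, where $f(0)=e^{-\phi}$)
\begin{equation}\label{ric}
\overline{\Ric}=\Ric+(n-1)\frac{\nabla df(0)}{f(0)}=\Ric+(n-1)\,g\bigl(A^{-1}(Q-\nu(0))\cdot,\cdot\bigr).
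\end{equation}
Hence, for any functions $K,\bar K$, the equality
\begin{equation}\label{KK}
\Ric-(n-1)Kg=\overline{\Ric}-(n-1)\bar K\bar g
\end{equation}
is equivalent, by \eqref{barg}, to
\begin{equation}\label{Q}
Q=\mu-KA
\end{equation}
with $\mu=\nu(0)+\bar K/|\det A|$. Equation \eqref{stress} is the case
\begin{equation}\label{K}
K=\frac{R-2\Lambda}{2(n-1)},\qquad \bar K=\frac{\bar R-2\bar\Lambda}{2(n-1)} .
\end{equation}

We will be led to pairs that satisfy the stronger system
\begin{equation}\label{sys}
\nabla\lambda=\mu-KA,\qquad d\mu=-2K\lambda^\flat,\qquad K=\mathrm{const}.
\end{equation}
For such a pair $\nabla Q$ is linear in $\lambda$. So if $\lambda$ vanishes on an open set, it vanishes everywhere. Also $Qw=(\mu-Kt)w-K\lambda$, and \eqref{res} gives $\grad(\mu-Kt-\nu)=-2(\mu-Kt-\nu)w$. Therefore the polynomial
\begin{equation}\label{P}
P(t)=\det(A-t)\,\bigl(\mu-Kt-\nu(t)\bigr)=\det\begin{pmatrix}A-t&\lambda\\ \lambda^\flat&\mu-Kt\end{pmatrix}
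\end{equation}
has constant coefficients, and \eqref{KK} holds with the constant
\begin{equation}\label{barK}
\bar K=\sign(\det A)\,P(0).
\end{equation}

For $K\ne0$, the pairs satisfying \eqref{sys} are exactly the $K$-conical ones \cite[Proposition 3.1, Corollary 3.3]{MM}. Along $r=1$ the correspondence is $BX=AX-g(\lambda,X)\partial_r$, $KB\partial_r=\mu\partial_r-\lambda$.

The same is true for $K=0$, provided that $g$ is a cone. Indeed, \eqref{conical} satisfies \eqref{basic} and \eqref{sys} with $\lambda=b+\mu\xi$. Conversely, given a solution of \eqref{sys}, the field $b=\lambda-\mu\xi$ and the endomorphism $B$ defined by \eqref{conical} are parallel. In both cases, row and column operations show that \eqref{P} is the polynomial defined in \S1.

\subsection{The scalar curvature is constant}\label{constant}

\begin{Lemma}\label{L1}
Let a pair satisfy \eqref{Q} with some functions $\mu,K$. Put $Z(X,Y)=\Rm(X,Y)-K\,X\wedge Y$, and let $T_K=\Ric-(n-1)Kg$ be its Ricci contraction.
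\begin{enumerate}
\item[(i)] $Z(X,Y)$ and $T_K$ commute with $A$. If $E$ is at each point a polynomial in $A$, then $EZ$ has all algebraic symmetries of a curvature tensor, and its Ricci contraction is $ET_K$. If $E$ is moreover a projector, then $EZ$ is the restriction of $Z$ to the image of $E$, extended by zero.
\item[(ii)] $Z(X,Y)$ and $T_K$ vanish on $D_0$ at regular points, and annihilate $\lambda$ and $w(t)$ everywhere.
\end{enumerate}
\end{Lemma}

\begin{proof}
Differentiating \eqref{basic} gives $[\Rm(X,Y),A]=[Q,X\wedge Y]$, so $[Z(X,Y),A]=0$. Thus $EZ(X,Y)$ is skew-adjoint. The tensor $EZ$ clearly satisfies the first Bianchi identity, and so has all curvature symmetries. Its Ricci contraction $T_K(\cdot,E\cdot)$ is therefore symmetric, that is, $T_K$ commutes with $E$. Finally, $g(EZ(X,Y)U,W)$ vanishes for $W\in\ker E$, and by symmetry whenever any argument lies in $\ker E$. This proves (i).

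By (F3), $A$ is a single Jordan block on the complex generalized eigenspace of a nonconstant eigenvalue. On this nondegenerate subspace $Z(X,Y)$ is thus a polynomial in $A$. It is then both self-adjoint and skew-adjoint, hence zero. Since $\lambda,w(t)\in D_0$, the rest of (ii) follows by contraction and continuity.
\end{proof}

\begin{Lemma}\label{L2}
A non-affine solution of \eqref{stress} satisfies \eqref{sys}, with $K$ as in \eqref{K}.
\end{Lemma}

\begin{proof}
We know \eqref{Q}, and $T_K=T$. Put $\omega=d\mu+2K\lambda^\flat$. From $\Rm(X,Y)\lambda=(\nabla_XQ)Y-(\nabla_YQ)X$ and Lemma \ref{L1} we get
\begin{equation}\label{omega}
0=Z(X,Y)\lambda=\omega(X)Y-\omega(Y)X-dK(X)AY+dK(Y)AX .
\end{equation}
It suffices to prove $dK\equiv0$, since \eqref{omega} then gives $\omega=0$.

Suppose the contrary, and take a connected open set of regular points on which $dK\ne0$ and $K\neq0$. Taking $X,Y\in\ker dK$ in \eqref{omega} shows that $\omega=c\,dK$ for a function $c$; here we use $n\ge3$. Taking only $Y\in\ker dK$ then shows that $A=c$ on $\ker dK$. By (F3), $c$ is constant. So $\sigma=\mu-cK$ satisfies $d\sigma=-2K\lambda^\flat$.

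If $\lambda\equiv0$ on our set, then $Q=0$ and $A=\mu/K=c$ there. By \eqref{basic}, $(A-c)-\tr(A-c)$ is a Killing tensor. It vanishes on an open set, hence on $M$. So $A\equiv c$, which is excluded.

Thus we may assume $\lambda\ne0$, so $D_0\ne0$. Since $A-c$ has rank at most one and is invertible on $D_0$, its image is $D_0$. Hence $TA=cT$. Using $T\lambda=0$ and $\dv T=0$ we obtain
\[0=\dv(T\lambda)=\tr(TQ)=\sigma\tr T .\]
As $d\sigma\ne0$, it follows that $\tr T=(1-\frac n2)R+n\Lambda$ vanishes on an open set. This contradicts $dK\ne0$.
\end{proof}

\subsection{The stress-energy tensor is trace-free: proof of Theorem \ref{T1}}\label{trace}

\begin{Lemma}\label{L3}
Let a non-affine pair satisfy \eqref{sys}, and let $R$ be constant. Then $\tr(A^jT_K)=0$ for all $j\ge0$. Moreover, with $\bar K$ as in \eqref{barK}, we have $R=n(n-1)K$ and $\bar R=n(n-1)\bar K$, and \eqref{stress} holds for the cosmological constants given by $\kappa=K$, $\bar\kappa=\bar K$.
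\end{Lemma}

\begin{proof}
Since $K$ is constant, $Z$ satisfies the second Bianchi identity. So does $CZ$. Indeed, by \eqref{res} and Lemma \ref{L1},
\[(\nabla_XC)Z(Y,U)W=g\bigl(Z(Y,U)X,CW\bigr)\,w,\]
and the cyclic sum of this over $X,Y,U$ vanishes. Contracting the Bianchi identity for $CZ$ twice gives
\[\grad\tr(CT_K)=2\dv(CT_K).\]
We have $\dv T_K=\frac12\grad R=0$ and $T_Kw=0$, so \eqref{res} yields $\dv(CT_K)=-\tr(CT_K)\,w$. On the other hand, $\grad\det(A-t)=2\det(A-t)\,w$. Hence
\[F(t)=\det(A-t)\,\tr\bigl((A-t)^{-1}T_K\bigr),\]
which is a polynomial in $t$, has constant coefficients.

Near a regular point $T_K$ vanishes on $D_0$, so $F(t)$ is divisible by $\det(A|_{D_0}-t)$. Thus every nonconstant eigenvalue of $A$ is a root of $F$. Such an eigenvalue exists, so $F\equiv0$. Expanding at $t=\infty$ gives $\tr(A^jT_K)=0$ for all $j$.

In particular, the $g$-trace of $T_K$ and its $\bar g$-trace $|\det A|\tr(AT_K)$ are zero. By \eqref{KK}, $R=n(n-1)K$ and $\bar R=n(n-1)\bar K$. With these values, \eqref{K} is equivalent to $\kappa=K$, $\bar\kappa=\bar K$, and then \eqref{KK} is \eqref{stress}.
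\end{proof}

For a non-affine solution of \eqref{stress}, Lemma \ref{L2} shows that Lemma \ref{L3} applies. So the functions \eqref{K} are $K=\kappa$ and $\bar K=\bar\kappa$, and $R,\bar R$ have the stated values. If $\Lambda=\bar\Lambda=0$, then $\Ric=\overline{\Ric}$. By \eqref{ric}, $\nabla df(0)=0$, and the curvature tensors coincide. Theorem \ref{T1} is proved.

\subsection{The normal form}\label{normal}

Let a non-affine pair satisfy \eqref{sys}. Near a regular point, apply (F1) to separate the nonconstant eigenvalues from the constant ones. The factor $(N,h,L)$ with constant eigenvalues has $L$ parallel, by \eqref{basic}. Its characteristic polynomial has constant coefficients, so the pair has the form \eqref{nf}, where $g_0$ is a metric on $M_0$ and $TM_0=D_0$.

The leaves $M_0\times\{y\}$ of \eqref{nf} are totally geodesic. Hence $(g_0,A_0)$ satisfies \eqref{basic} and \eqref{sys} with the same $\lambda,\mu$. By Lemma \ref{L1}, $g_0$ has constant curvature $K$ (an empty condition if $\dim M_0=1$). By \S\ref{standard}, $(g_0,A_0)$ is locally $K$-conical with flat cone.

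Conversely, take any data as in Theorem \ref{T2}, with $K$ in place of $\kappa$. Gluing $((g_0)_\psi,A_0)$, where $\psi(t)=1/\det(L-t)$, with $(h,L)$ shows that \eqref{nf} is a pair.

\begin{Lemma}\label{L4}
The pair \eqref{nf} satisfies \eqref{sys} if and only if $P_0(L)=0$. In this case $P(t)=P_0(t)\det(L-t)$ and, as bilinear forms,
\begin{equation}\label{Th}
T_K=0\oplus\bigl(\Ric_h-h(\Theta(L)\cdot,\cdot)\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
The objects $\lambda,w,\nu$ of $(g,A)$ are those of $(g_0,A_0)$, and the only candidate for $\mu$ is that of $(g_0,A_0)$. Put
\[\rho(t)=\mu-Kt-\nu(t)=P_0(t)/\chi_0(t).\]
For vector fields $X$ on $M_0$ and $U$ on $N$, the Koszul formula and \eqref{res} give
\begin{equation}\label{S}
\nabla_UX=S_XU,\qquad S_X=\tfrac12\chi_0(L)^{-1}X(\chi_0(L))=g_0(w(t),X)\big|_{t=L}.
\end{equation}
In particular $Q=\nu(L)$ on $TN$. So \eqref{sys} holds exactly when $\rho(L)=0$, that is, when $P_0(L)=0$. Assume this. The formula for $P$ follows from \eqref{P}.

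By Lemma \ref{L1}(i), $Z$ is the sum of its restrictions to $TM_0$ and $TN$. The first is zero. The leaves $\{x\}\times N$ have the same Levi-Civita connection as $h$. Let $e_a$ be an orthonormal frame of $M_0$ and $\epsilon_a=g_0(e_a,e_a)$. On $TN$ the Gauss equation reads
\[Z(U,W)=\Rm_h(U,W)-K\,U\wedge W-\sum_a\epsilon_a\,S_{e_a}U\wedge S_{e_a}W .\]
Introduce
\[\Phi(s,t)=K+g_0(w(s),w(t))=K+\frac{\nu(s)-\nu(t)}{s-t}=-\frac{\rho(s)-\rho(t)}{s-t}.\]
For self-adjoint $S$, the Ricci contraction of $SU\wedge SW$ is $(\tr S)S-S^2$. Hence $T_K=\Ric_h-g(\theta(L)\cdot,\cdot)$ on $TN$, where
\[\theta(t)=\tr\Phi(L,t)-\Phi(t,t)=\rho(t)\tr\bigl((L-t)^{-1}\bigr)+\rho'(t).\]
The last step uses $\rho(L)=0$. Finally $\chi_0\theta=\Theta-\rho\chi_0'$, so $\chi_0(L)\theta(L)=\Theta(L)$, which gives \eqref{Th}.
\end{proof}

By \eqref{Th},
\[\tr(A^jT_K)=\tr\bigl(L^j\chi_0(L)^{-1}(\Ric_h-\Theta(L))\bigr),\]
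where $\Ric_h$ is made an endomorphism by means of $h$. Both $\chi_0(L)$ and its inverse are polynomials in $L$. So these traces vanish for all $j$ exactly when the middle condition of \eqref{cond} holds.

If \eqref{stress} holds, then \eqref{sys} holds with $K=\kappa$ and $\bar K=\bar\kappa$ by \S\ref{trace}. Lemmas \ref{L3} and \ref{L4} together with \eqref{barK} then give \eqref{cond}. Conversely, \eqref{cond} gives \eqref{sys} and $\tr T_\kappa=0$. So $R$ is constant, and Lemma \ref{L3} gives \eqref{stress}. This proves Theorem \ref{T2} except for \eqref{wave}.

\subsection{The case $P\equiv0$: end of the proof of Theorem \ref{T2}}\label{null}

For any pair, let $\V$ be the span of the vectors $A^j\lambda$, $j\geq0$, at each point. It is also the span of the vectors $w(t)$. Call the pair \emph{null} if $\nabla\lambda=0$ and $\V$ is totally isotropic. Expanding \eqref{P} at $t=\infty$, we see that null pairs are exactly the solutions of \eqref{sys} with $P\equiv0$. For these $K=\mu=\bar K=0$.

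\begin{Lemma}\label{L5}
Near any point $x_0$ of a non-affine null pair,
\[\det(A-t)=p(t)^2q(t),\qquad p(t)=t^k+u_1t^{k-1}+\dots+u_k,\]
where $q$ is a polynomial with constant coefficients. The fields $V_i=\grad u_i$ are parallel and form a basis of $\V$. Moreover, with $V_{k+1}=0$,
\begin{equation}\label{AV}
\lambda=-V_1,\qquad AV_i=V_{i+1}-u_iV_1 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $p_*$ be the monic polynomial of least degree $k$ such that $p_*(A)\lambda=0$ at $x_0$. At $x_0$, the vector $p_*(t)w(t)=(p_*(t)-p_*(A))(A-t)^{-1}\lambda$ is a polynomial in $t$ of degree $k-1$, and its coefficients form a basis of $\V$.

For large $t$ put $p(t)=p_*(t)f(t)/f(t)|_{x_0}$. By \eqref{res}, $\grad p(t)=p(t)w(t)$ is parallel. It therefore equals $\sum t^{k-i}V_i$ with parallel and independent $V_i$, which span $\V$. So $p$ has the stated form.

The rational function $q(t)=\det(A-t)/p(t)^2$ does not depend on the point. A pole of $q$ would be a constant root of $p$, and there is none because the $du_i$ are independent. Comparing coefficients in $(A-t)\grad p(t)=p(t)\lambda$ gives \eqref{AV}.
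\end{proof}

Thus in the normal form of \S\ref{normal} we have $\chi_0=p^2$, $\det(L-t)=q(t)$ and $\dim M_0=2k$. The metric $g_0$ is flat, so we can complete the $u_i$ to affine coordinates with $g_0=2\sum du_idv_i$. Then $V_i=\partial_{v_i}$.

By \eqref{basic}, the form $g_0(A_0\cdot,\cdot)+2du_1\sum d(u_iv_i)$ is parallel. By \eqref{AV} it equals $2\sum du_{i+1}dv_i+\sum b_{ij}du_idu_j$, where $u_{k+1}=0$ and the $b_{ij}$ are constants. A substitution $v_i\mapsto v_i+c_i+\sum_j\Omega_{ij}u_j$, with constants $c_i$ and $\Omega_{ij}=-\Omega_{ji}$, preserves $g_0$. It changes $\sum b_{ij}du_idu_j$ by
\[2\sum\Omega_{ij}\,du_{i+1}du_j-2\sum c_i\,du_1du_i .\]
Modulo such forms, $du_{i+1}du_j\equiv du_idu_{j+1}$ and $du_1du_j\equiv0$. Iterating shows that every $du_idu_j$ is equivalent to zero. So we can achieve $b_{ij}=0$, which is \eqref{wave}. Conversely, \eqref{wave} satisfies \eqref{basic} and \eqref{AV}, so it is a null pair where $u_k\ne0$. Theorem \ref{T2} is proved.

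\subsection{Construction of the cones: proof of Theorem \ref{T3}}\label{cones}

\begin{Lemma}\label{L6}
If $k\ge\deg q$ in Lemma \ref{L5}, then $g$ is a cone near $x_0$.
\end{Lemma}

\begin{proof}
Choose a constant real polynomial $m(t)=t^k+m_1t^{k-1}+\dots+m_k$ divisible by $q$. Near a regular point, in the coordinates \eqref{wave}, put
\[\xi_0=\sum_i\bigl((u_i-m_i)\partial_{u_i}+v_i\partial_{v_i}\bigr).\]
Since $m(L)=0$, formula \eqref{S} gives $S_{\xi_0}=p(L)^{-1}(p(L)-m(L))=\Id$. Hence $\nabla\xi_0=\Id$.

To reach the nonregular points, we express $\xi_0$ modulo $\V$ by a formula that makes sense everywhere. At regular points $\V^\perp=\V\oplus TN$, so $m(A)\V^\perp\subset\V$. By continuity this inclusion holds everywhere. Let $\ell_1,\dots,\ell_k$ be the basis of $\V^*$ dual to the $V_i$. We claim that at regular points
\begin{equation}\label{xi}
g(\xi_0,Y)=-\ell_k(m(A)Y)\qquad\text{for all }Y\in\V^\perp .
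\end{equation}
Both sides vanish on $TN$. On $\V$, formula \eqref{AV} gives $p(A)=0$ and $\ell_k\circ A^{k-j}=\ell_j$. Hence
\[\ell_k(m(A)V_i)=\ell_k((m-p)(A)V_i)=m_i-u_i=-g(\xi_0,V_i),\]
which proves the claim.

The right-hand side of \eqref{xi} is a smooth linear form on the bundle $\V^\perp$ near $x_0$. Represent it as $g(\eta,\cdot)$ with a smooth vector field $\eta$. Near regular points $\eta-\xi_0\in\V$, so there $\nabla\eta=\Id+\sum V_i\otimes\omega_i$ with closed $1$-forms $\omega_i$. By continuity this holds, with smooth closed $\omega_i$, on a whole neighborhood of $x_0$. Write $\omega_i=dF_i$. Then $\xi=\eta-\sum F_iV_i$ satisfies $\nabla\xi=\Id$.
\end{proof}

\begin{Lemma}\label{L7}
\begin{enumerate}
\item[(i)] If $(g,A)$ is null, so is $(g_\psi,A)$.
\item[(ii)] A pair glued as in {\rm(F1)} is null if and only if all leaves $M_1\times\{x_2\}$ and $\{x_1\}\times M_2$ are null. In this case the leaves tangent to $TM_i$ have scalar curvature $\tr(\pi_i\Ric)$, where $\pi_i$ is the projector onto $TM_i$.
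\end{enumerate}
\end{Lemma}

\begin{proof}
Note that $\V$ is isotropic if and only if $d\tr A$ vanishes on $\V$.

(i) By (F2) it suffices to show, for a polynomial $\psi$, that $(g,A)$ is null if and only if $(g_\psi,A)$ is. Both pairs have the same $\V$. By \eqref{basic},
\[(\nabla_Xg_\psi)(Y,U)=g(H(X,Y),U)+g(H(X,U),Y),\]
where $H(X,Y)$ is a linear combination of the vectors $g(A^iX,Y)A^j\lambda$. So the connection of $g_\psi$ is $\nabla+\psi(A)^{-1}H$. The added term takes values in $\V$. If $\V$ is isotropic, the two Hessians of $\tr A$ therefore agree.

(ii) The $\pi_i$ are pointwise polynomials in $A$. So $\V$ is the orthogonal sum of the corresponding spaces of the two leaves, and it is isotropic if and only if both of them are. Assume this.

The metric of $M_1\times\{x_2\}$ depends on $x_2$ only through $\chi_2$, and $\grad\chi_2(t)=2\chi_2(t)\pi_2w(t)\in\V$. So the second fundamental form of this leaf takes values in $\V$, and the same holds for the other family of leaves. Hence the Hessian of $\tr A$ on each leaf is the restriction of its Hessian on $M_1\times M_2$. The latter has no mixed components, since $Q$ commutes with $A$. This proves the equivalence.

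Since $\V$ is isotropic, the Gauss equation shows that the curvature of a leaf is the restriction of $\Rm$. The last claim now follows from Lemma \ref{L1}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let a non-affine pair satisfy \eqref{stress}. By \S\ref{trace} it satisfies \eqref{sys} with $K=\kappa$, and we have $R=n(n-1)\kappa$ and $\bar\kappa=\sign(\det A)P(0)$.

\emph{Case 1: $\kappa\ne0$.} The pair is $\kappa$-conical by \S\ref{standard}. The cone has scalar curvature $r^{-2}(R-n(n-1)\kappa)=0$, so (a) holds.

\emph{Case 2: $\kappa=0$ and $P\not\equiv0$.} For large $t>0$, the field $W(t)=t^{-n/2}f(t)w(t)$ is a power series in $1/t$. Its coefficients are polynomial expressions in $A$ and $\lambda$, so they are vector fields on all of $M$. By \eqref{res} and \eqref{P},
\[\nabla W(t)=\det(1-A/t)^{1/2}\,\frac{P(t)}{\det(A-t)}\,(A-t)^{-1}.\]
The leading coefficient of the right-hand side at $t=\infty$ is a nonzero constant multiple of $\Id$. A multiple $\xi$ of the corresponding coefficient of $W$ thus satisfies $\nabla\xi=\Id$. By \S\ref{standard}, (a) holds.

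\emph{Case 3: $\kappa=0$ and $P\equiv0$.} Then $\Lambda=\bar\Lambda=0$, and the pair is null and scalar-flat. Fix $x_0\in M$ and a real $s\ne0$ that is not an eigenvalue of $A(x_0)$. Take the pair \eqref{wave} with $k=1$ near a point $z_0\in\R^2$ where $u_1=-s$. Glue it with $(g_\psi,A)$, where $\psi(t)=(t-s)^{-2}$. By Lemma \ref{L7} we get a null pair near $(x_0,z_0)\in M\times\R^2$. Its spectral leaf $M\times\{z_0\}$ is the original pair.

The new metric is scalar-flat. Indeed, consider its normal form near a regular point lying over a regular point of $M$. The factor with constant eigenvalues is the same $(N,L)$ as for $M$. The metric induced on it is $h(\psi_1(L)\cdot,\cdot)$, where $\psi_1$ is a rational function whose coefficients are constant along $N$. This metric has the same connection as $h$. By Lemma \ref{L4} with $\Theta=0$, the new scalar curvature is $\tr(\psi_1(L)^{-1}\Ric_h)$. This vanishes by \eqref{cond}, and so the scalar curvature is zero everywhere by continuity.

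The construction increases $k$ by one and does not change $q$. After finitely many repetitions Lemma \ref{L6} applies. By \S\ref{standard} the resulting pair is $0$-conical, so (b) holds.

Conversely, (a) implies \eqref{sys} with $K=\kappa$ and constant $R$, so Lemma \ref{L3} gives \eqref{stress}. Assume (b). By Lemma \ref{L7} the pair on $M$ is null, so $\lambda$ vanishes nowhere, and the ambient conical pairs are non-affine. By Lemma \ref{L3} they satisfy $\tr(\pi_1\Ric)=0$, so $R=0$ on $M$ by Lemma \ref{L7}. Lemma \ref{L3}, now applied on $M$, gives \eqref{stress} with $\Lambda=\bar\Lambda=0$.
\end{proof}

\section{Examples and proof of Corollaries \ref{C1}, \ref{C2}, \ref{C3}}

\subsection{Examples}\label{examples}

Let $h_S$ be the spatial Schwarzschild metric on $\R^3\setminus\{0\}$. It is complete and scalar-flat, and its Ricci tensor is nondegenerate.

\emph{Dimension four with equal cosmological constants.} For $\epsilon=\pm1$ put
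\[g=\epsilon\,dy^2+e^{2y}h_S,\qquad \bar g=\frac{\epsilon\,dy^2}{(1+e^{2y})^2}+\frac{e^{2y}}{1+e^{2y}}\,h_S .\]
This is \eqref{four} with $x=1+e^{2y}$, $L=1$ and $P_0=-\epsilon(t-1)^2$. Here $\Lambda=\bar\Lambda=-3\epsilon$ and $T=\Ric_{h_S}\ne0$. For $\epsilon=-1$ both metrics are Lorentzian. For $\epsilon=1$ the metric $g$ is complete, so Corollary \ref{C3} needs its assumption on $\Lambda,\bar\Lambda$.

\emph{A solution that is nowhere a cone.} Let $h_1,h_2$ be two copies of $h_S$, and let $L=j$ on the $j$-th copy. Then \eqref{nf} and \eqref{wave} give, for $u>0$, a solution with $\Lambda=\bar\Lambda=0$ and
\[g=2\,du\,dv+(u+1)^2h_1+(u+2)^2h_2 .\]
A field $\xi$ with $\nabla\xi=\Id$ would lie in the kernel of $\Ric$, which by \eqref{Th} is the $(u,v)$-plane. Then \eqref{S} would give $\xi(u)=u+1=u+2$. So case (b) of Theorem \ref{T3} is not contained in case (a), even locally.

\subsection{Proof of the corollaries}

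\begin{proof}[Proof of Corollary \ref{C1}]
Use the normal form of \S\ref{normal} near a regular point. The tensor $Z$ is a curvature tensor on $TN$ with zero scalar contraction, so it vanishes if $\dim N\le2$. Where $Z\equiv0$, the metric $g$ has constant curvature, and so does $\bar g$ by Beltrami's theorem. This settles $n=3$.

Let $n=4$ and $Z\ne0$. Then $\dim N=3$, and $x=A_0$ is a coordinate on $M_0$. By \eqref{P},
\[P_0(t)=(x-t)(\mu-\kappa t)-g(\lambda,\lambda).\]
So $P_0(x)=-g(\lambda,\lambda)\ne0$, which gives \eqref{four}. If $\kappa=\bar\kappa=0$, then $P_0$ is a nonzero multiple of $t$. Then $P_0(L)=0$ contradicts the invertibility of $L$.

In general, since $\deg P_0\le2$ and $\dim N$ is odd, the eigenvalues of $L$ are real. If there were two of them, Lemmas \ref{L1} and \ref{L3} would split $Z$ into tensors of dimensions one and two with zero scalar contractions, so $Z=0$. Thus $L$ has a single eigenvalue $c$. Either $L=c$, or $P_0=\kappa(t-c)^2$ and $L-c$ is parallel, of rank one and of square zero. In the first case $\Theta(L)=-2P_0'(c)$. In the second, $\Theta(L)=-\kappa(L-c)$ and $\Ric_hV=0$. So \eqref{cond} reduces to the stated conditions.

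Conversely, $g_0=-dx^2/(4P_0(x))$ and $A_0=x$ satisfy \eqref{sys} with $\mu=\kappa x-P_0'(x)$, and their polynomial is $P_0$. So Theorem \ref{T2} applies. For $(\Lambda,\bar\Lambda)\ne(0,0)$ take $L=1$, $x>0$ and $P_0=(t-1)(\kappa t-\bar\kappa)$. We need a non-Einstein $h$ with $R_h=6(\bar\kappa-\kappa)$, and one exists in each signature. If $\kappa\ne\bar\kappa$, take the product of a line and a surface of constant curvature. Otherwise take $y_1^4(\pm dy_1^2\pm dy_2^2\pm dy_3^2)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C2} and \ref{C3}]
For a non-affine solution with $\Lambda=\bar\Lambda=0$, the field $\grad f(0)=f(0)A^{-1}\lambda$ is parallel by \S\ref{trace}, and it is nonzero. The function $f(0)$ is positive and affine along $g$-geodesics. It is thus constant along every geodesic defined on $\R$. The initial vectors of such geodesics therefore lie in a hyperplane, which proves Corollary \ref{C3}.

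A non-affine Riemannian pair is not null, so $g$ is a scalar-flat cone by Case 2 of the proof of Theorem \ref{T3}. The parallel field $\grad f(0)$ splits it locally as $dz^2+g'$, and the projection of $\xi$ makes $g'$ a cone.

Conversely, let $g=dz^2+g'$, where $(g',\xi')$ is a scalar-flat cone. Shift $z$ so that $z\ne0$ at the given point. In \eqref{conical} take $\xi=z\partial_z+\xi'$, $B=\Id-\partial_z\otimes dz$, $b=0$ and $\mu=1$. Then $\det A=z^2$, $\lambda=\xi\neq0$ and $P(0)=0$, so Theorem \ref{T3}(a) applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM1} A. V. Bolsinov, V. S. Matveev, \emph{Splitting and gluing lemmas for geodesically equivalent pseudo-Riemannian metrics}, Trans. Amer. Math. Soc. 363 (2011), 4081--4107. Numbering as in arXiv:0904.0535.
\bibitem{BM2} A. V. Bolsinov, V. S. Matveev, \emph{Local normal forms for geodesically equivalent pseudo-Riemannian metrics}, Trans. Amer. Math. Soc. 367 (2015), 6719--6749. Numbering as in arXiv:1301.2492.
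\bibitem{BT} A. Bolsinov, D. Tsonev, \emph{On one class of holonomy groups in pseudo-Riemannian geometry}, arXiv:1107.2361.
\bibitem{Bou} C. Boubel, \emph{The algebra of the parallel endomorphisms of a germ of pseudo-Riemannian metric}, arXiv:1207.6544.
\bibitem{CKM} O. E. Chepurna, V. A. Kiosak, J. Mike\v s, \emph{On geodesic mappings preserving the Einstein tensor}, Acta Univ. Palacki. Olomuc., Fac. Rer. Nat., Math. 49 (2010), no. 2, 49--52.
\bibitem{FM} A. Fedorova, V. S. Matveev, \emph{Degree of mobility for metrics of lorentzian signature and parallel (0,2)-tensor fields on cone manifolds}, arXiv:1212.5807.
\bibitem{GM} A. R. Gover, V. S. Matveev, \emph{Projectively related metrics, Weyl nullity, and metric projectively invariant equations}, arXiv:1507.02375.
\bibitem{KM} V. Kiosak, V. S. Matveev, \emph{There exist no 4-dimensional geodesically equivalent metrics with the same stress-energy tensor}, arXiv:1302.5273.
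\bibitem{MM} V. S. Matveev, P. Mounoud, \emph{Gallot--Tanno theorem for closed incomplete pseudo-Riemannian manifolds and applications}, arXiv:0909.5344.
\bibitem{Mou} P. Mounoud, \emph{On parallel and symmetric 2-tensorfields on cones over pseudo-Riemannian manifolds}, arXiv:1010.4620.
\bibitem{Sol} A. S. Solodovnikov, \emph{Projective transformations of Riemannian spaces}, Uspekhi Mat. Nauk 11 (1956), no. 4, 45--116.
\end{thebibliography}

\end{document}
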